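\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hL}{\widehat{\mathcal{L}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Optimal Wasserstein rates for empirical measures of point processes with arbitrary count distributions}
\author{Claude}
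\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Jiang and Wang bounded the Wasserstein distance between the law of a finite point process and its empirical measure, assuming a finite-dimensional state space and an exponential tail for the number of points. We remove both assumptions and find the optimal rate. On a compact uniformly perfect space, for instance any compact connected space, we determine the worst-case $W_p$ error up to constant factors, for every sample size and every count distribution that has a finite $p$th moment and is not confined to small values. No estimator improves on the empirical measure by more than a constant factor. For exponential tails, uniform perfectness can be replaced by positivity of the lower Minkowski dimension. The main ingredient is a two-sided estimate for the entropy numbers of the space of $m$-point configurations, uniform in $m$ and in the resolution. As applications, we obtain sharp rates for polynomial and stretched exponential tails and for function-valued points, and we show that the covering numbers of the state space do not always determine the rate.
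\end{abstract}

\section{Introduction}

The law $\cL(\eta)$ of a finite point process $\eta$ is a probability measure on a space of counting measures. Its basic model-free estimator is the empirical measure $\hL_n(\eta)$ of $n$ independent realizations. If point patterns in a compact metric space $S$ are compared by optimal matching, the accuracy of this estimator can be measured by the induced Wasserstein distance $W_p$. The difficulty is that the dimension of a pattern grows with its number of points, so that rare large patterns govern the error.

This problem was studied by Huang, Jiang and Wang \cite{HJW}. They assume that
\begin{enumerate}[label=(A\arabic*)]
\item the upper Minkowski dimension $\dim_M(S)$ is positive and finite;
\item $P(|\eta|=m)\le K_1e^{-\lambda m}$ for all $m$, where $|\eta|$ is the number of points.
\end{enumerate}
Their main result \cite[Theorem 2]{HJW} gives, for every $d>\dim_M(S)$ and all large $n$,
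\begin{equation}\label{eq:HJW}
E\,W_p\big(\hL_n(\eta),\cL(\eta)\big)\le C\exp\Big(-2\sqrt{\lambda\log n/(pd)}\Big).
\end{equation}
They also prove a lower bound under a further assumption, (A3), which bounds the normalized Janossy measures by the powers of a measure $\theta$ with $\theta(B(x,t))\le K_2t^\sigma$. When $\sigma=\dim_M(S)$ and (A2) can be reversed, the two bounds identify the logarithm of the error to first order.

These results exclude heavy-tailed counts and infinite-dimensional points or marks. Our aim is to find the optimal rate as a function of the space $S$ and the distribution of $|\eta|$. Let $Q$ be the upper quantile function of that distribution. We prove that the worst-case error of the empirical measure and the minimax risk over all estimators are both of the order
\begin{equation}\label{eq:main}
\Big(\int_0^1 r_{Q(u)}(nu)^p\,du\Big)^{1/p}
\end{equation}
for every $n\ge1$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}). The function $r$ is defined in \eqref{eq:r} from the geometry of $S$ alone. If $S$ is doubling, as every subset of $\mathbb R^d$ is, and $\eps_S$ denotes its entropy numbers, then
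\[
r_m(k)\asymp m\,\eps_S\big(1+m(k^{1/m}-1)\big),\qquad k\ge1.
\]

In place of (A1) we assume that $S$ is uniformly perfect. This holds for all connected spaces and puts no upper limit on the dimension. In place of (A2) we assume $E|\eta|^p<\infty$, without which the error is infinite, and we require that $|\eta|$ exceed a fixed threshold with positive probability. The constants depend on the count distribution only through a lower bound for that probability. For example, if $S=[0,1]^d$ and $P(|\eta|\ge m)\asymp m^{-q}$ with $q>p$, then \eqref{eq:main} is of the order $(\log n)^{1-1/d-q/p}$.

For exponential tails we also treat arbitrary compact spaces. Theorem~\ref{thm:expupper} contains \eqref{eq:HJW}, and Theorem~\ref{thm:explower} shows that it is sharp up to constant factors whenever the lower Minkowski dimension of $S$ is positive. Finally, Theorem~\ref{thm:fixed} weakens (A3) to a bound on relative entropy.

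Empirical Wasserstein rates on general spaces are usually obtained from nested partitions \cite{Dudley,BLG,WB}, combined in unbounded spaces with a decomposition into shells \cite{FG,Lei,SP}. We use both devices. Singh and P\'oczos \cite{SP} proved minimax lower bounds in terms of packing radii, and Boedihardjo \cite{Boe} compared empirical errors with quantization errors. Catalano and Lavenant \cite{CL} showed that, for laws of random probability measures, the error can decay more slowly than any power of $n$. To apply such general methods here, one has to know the size of the space of $m$-point patterns, uniformly in $m$.

That question belongs to source coding. The saving obtained by forgetting the order of the points is studied in \cite{VG,KSH}. Logarithmic asymptotics for the quantization of jump processes with Poisson-type counts are in \cite{ADSV}, and an upper bound for the entropy of a Wasserstein space is in \cite{BGV}. Our Theorem~\ref{thm:entropy} determines the entropy numbers of the space of $m$-point patterns up to constant factors, for all $m$ and all resolutions. It is the main new ingredient. The proof follows the pattern of the covering lemmas of rate-distortion theory \cite{Berger}, with the minimax theorem used as in \cite{MP}, but it has to be uniform in the alphabet and may lose only a bounded amount of information per point.

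Section~\ref{sec:metric} contains the entropy estimates, and Section~\ref{sec:risk} defines the risks. Upper and lower bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:conc} gives a concentration estimate for all $p\ge1$, and Section~\ref{sec:examples} computes the rates in examples. Two covering lemmas are proved in the Appendix.

\section{Metrics and entropy numbers for finite counting measures}\label{sec:metric}

\subsection{The setting}

Let $(S,\rho)$ be a compact metric space, scaled to have diameter $1$, with closed balls $B(x,t)$. Let $\fN$ be the set of finite counting measures on $S$. We write $|\mu|=\mu(S)$, $\fN_m=\{\mu:|\mu|=m\}$ and $\fN_{\le m}=\{\mu:|\mu|\le m\}$. The positive constants $c,C$ may change between occurrences, and $\asymp$ means that the ratio of two quantities lies between such constants. Throughout, $D$ is a metric on $\fN$ with the following properties.

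\begin{condition}\label{cond}
There are constants $c_D,C_D>0$ such that
\begin{enumerate}[(i)]
\item $D(\sum_{i=1}^m\delta_{x_i},\sum_{i=1}^m\delta_{y_i})$ is the minimum of $\sum_i\rho(x_i,y_{\sigma(i)})$ over permutations $\sigma$;
\item $D(\mu,\nu)\le C_D(|\mu|\vee|\nu|)$;
\item $D(\mu,\nu)\ge c_D\big||\mu|-|\nu|\big|$;
\item $D(\mu,\mu+\delta_x)\le C_D$.
\end{enumerate}
\end{condition}

Parts (i)--(iii) form Condition 1 of \cite{HJW}. Part (iv) says that one unmatched point has bounded cost. It holds for each metric shown in \cite{HJW} to satisfy (i)--(iii): the metric $D_1$ introduced there, the unnormalized Schuhmacher--Xia metric, and the transport--transform metric of order one.

Our geometric assumption, imposed only where stated, is uniform perfectness.
\begin{enumerate}[label=(P)]
\item There is $a\in(0,1]$ such that, for all $x\in S$ and $0<t\le1$, some $y\in S$ satisfies $at\le\rho(x,y)\le t$.
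\end{enumerate}
A connected space satisfies (P) with $a=1/2$. The property also holds for Ahlfors regular spaces of positive dimension, and it is preserved by taking the product with any compact space of marks.

\begin{defin}
For a compact metric space $X$ and a real number $k\ge1$, the entropy number $\eps_X(k)$ is the largest $t\ge0$ for which there are $\lfloor k\rfloor+1$ points of $X$ with mutual distances at least $t$. For $0<k<1$ we put $\eps_X(k)=\eps_X(1)$. We abbreviate $\eps_{\fN_m}$ to $\eps_m$.
\end{defin}

The space $X$ can be covered by at most $k$ closed balls of radius $\eps_X(k)$. Conversely, a cover by at most $k$ sets of diameter at most $t$ shows that $\eps_X(k)\le t$. We have $\eps_m(1)=m$ and
\begin{equation}\label{eq:mono}
\lfloor m/\ell\rfloor\,\eps_\ell(k)\le\eps_m(k)\le\eps_\ell(k)+m-\ell,\qquad 1\le\ell\le m.
\end{equation}
Indeed, by Kantorovich--Rubinstein duality, if $|\mu|=|\nu|$ then $D(\mu,\nu)$ is the supremum of $\int f\,d(\mu-\nu)$ over $1$-Lipschitz $f$. Multiplying configurations by $\lfloor m/\ell\rfloor$ and adding fixed points therefore multiplies distances by $\lfloor m/\ell\rfloor$. The second inequality follows by deleting $m-\ell$ points from each configuration.

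Under (P) we also have
\begin{equation}\label{eq:rev}
\eps_S(k)\le\kappa\,\eps_S(2k),\qquad \kappa=3/a.
\end{equation}
To see this, add to each point of a $t$-separated set a partner at distance between $at/3$ and $t/3$.

\subsection{A functional of the state space}

Let $H(\vartheta|\theta)$ denote relative entropy. We use the Donsker--Varadhan inequality
\begin{equation}\label{eq:DV}
\int g\,d\vartheta\le H(\vartheta|\theta)+\log\int e^g\,d\theta,
\end{equation}
valid for measurable $g$ bounded above, possibly with the value $-\infty$.

\begin{defin}\label{def:Delta}
Let $\theta$ be a probability measure on $S$, let $m\ge1$ and let $L\ge0$. We denote by $\Delta_\theta(m,L)$ the infimum of those $t>0$ for which there are a nonempty set $A\subseteq S$ of at most $m$ points and a probability measure $\vartheta$ such that
\[
H(\vartheta|\theta)\le L,\qquad \int\rho(x,A)\,\vartheta(dx)\le t,\qquad \rho(\cdot,A)\le mt\quad\vartheta\text{-a.e.}
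\]
We put $\Delta(m,L)=\sup_\theta\Delta_\theta(m,L)$.
\end{defin}

Thus $\Delta_\theta(m,L)$ is essentially the error of quantizing $\theta$ with $m$ points, after $\theta$ has been modified at an entropy cost of at most $L$. It is nonincreasing in $L$. Recall that $S$ is doubling if every ball can be covered by a bounded number of balls of half the radius.

\begin{lemma}\label{lm:compare}
For all $m\ge1$ and $L\ge0$,
\begin{equation}\label{eq:compare}
\tfrac14\,\eps_S(me^{2L+2})\le\Delta(m,L)\le\eps_S(me^L).
\end{equation}
If $S$ is doubling, then $\Delta(m,L)\ge\eps_S(Cme^L)$. If $\theta(B(x,t))\le Kt^d$ for all $x$ and $t$, then $\Delta_\theta(m,L)\ge c(me^L)^{-1/d}$.
\end{lemma}

\begin{proof}
Partition $S$ into at most $me^L$ cells, each contained in a ball of radius $\eps_S(me^L)$. The $m$ heaviest cells have total $\theta$-mass at least $e^{-L}$. Conditioning $\theta$ on their union gives the upper bound.

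For the lower bound, let $s=\eps_S(me^{2L+2})$, which we may assume positive. Let $\theta$ be uniform on more than $me^{2L+2}$ points with mutual distances at least $s$. If $A$ has at most $m$ points, then $G=\{\rho(\cdot,A)<s/2\}$ has $\theta(G)\le e^{-2L-2}$. By \eqref{eq:DV} with $g=(2L+2)\one_G$, every $\vartheta$ with $H(\vartheta|\theta)\le L$ satisfies $\vartheta(G)\le1/2$. Hence $\int\rho(\cdot,A)\,d\vartheta\ge s/4$.

Finally, \eqref{eq:DV} with $g=-\rho(\cdot,A)/s$ shows that $\Delta_\theta(m,L)\ge s$ whenever
\[
\sup_y\int e^{-\rho(x,y)/s}\,\theta(dx)\le e^{-L-1}/m.
\]
In a doubling space, the number of points of an $s$-separated set in a ball of radius $js$ grows at most polynomially in $j$. For the uniform measure on such a set of $k$ points, the left side is therefore at most $C/k$. If instead $\theta(B(x,t))\le Kt^d$, the left side is at most $K\Gamma(d+1)s^d$. The last two assertions follow.
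\end{proof}

The next lemma uses the conditioning argument of Csisz\'ar \cite{Csiszar}.

\begin{lemma}\label{lm:ball}
Let $\xi=\sum_{i=1}^m\delta_{X_i}$, where the $X_i$ are independent with law $\theta$. If $\nu\in\fN_m$ and $t<m\Delta_\theta(m,L)$, then $P(D(\xi,\nu)\le t)<e^{-mL}$. Consequently,
\begin{equation}\label{eq:ball}
\eps_m(e^{mL})\ge m\Delta(m,L).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the event has probability at least $e^{-mL}$, and condition on it. The conditional law of $(X_1,\dots,X_m)$ is exchangeable and has relative entropy at most $mL$ with respect to $\theta^{\otimes m}$. By superadditivity, its marginal $\vartheta$ satisfies $H(\vartheta|\theta)\le L$. If $A$ is the support of $\nu$, then $\sum_i\rho(X_i,A)\le t$ on the event. Thus $\Delta_\theta(m,L)\le t/m$, a contradiction.

For \eqref{eq:ball}, cover $\fN_m$ by at most $e^{mL}$ balls of radius $\eps_m(e^{mL})$. For each $\theta$, one of them has probability at least $e^{-mL}$.
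\end{proof}

\subsection{Entropy numbers of the layers}

The following two lemmas give the converse estimates. Their proofs are in the Appendix.

\begin{lemma}\label{lm:high}
\begin{enumerate}[(a)]
\item For every compact $S$, all $1\le m\le m'\le2m$ and all $L\ge0$,
\[
\eps_m(e^{m(L+8)})\le28\,m\,\Delta(m',L).
\]
\item Under (P), $\eps_m(e^{m(L-1)})\le Cm\Delta(m,L)$ for all $m\ge1$ and $L\ge8$, with $C=C(a)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lm:low}
Under (P), $\eps_m(k)\le Cm\,\eps_S(1+\log k)$ for all $m,k\ge1$, with $C=C(a)$.
\end{lemma}

For $m,k\ge1$, define $\phi_m(k)=1+m(k^{1/m}-1)$ and
\begin{equation}\label{eq:r}
r_m(k)=\begin{cases}
m\,\eps_S(1+\log k),&\log k\le m,\\
m\,\Delta(m,m^{-1}\log k),&\log k>m.
\end{cases}
\end{equation}
We also put $r_0=0$, and $r_m(k)=m$ for $0<k<1$.

\begin{theorem}\label{thm:entropy}
Suppose that (P) holds. Then $\eps_m(k)\asymp r_m(k)$ for all $m,k\ge1$, and
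\begin{equation}\label{eq:reg}
\eps_m(k)\le C\Big(\frac{\phi_m(k')}{\phi_m(k)}\Big)^{\beta}\eps_m(k'),\qquad 1\le k\le k'.
\end{equation}
The constants and the exponent $\beta>0$ depend only on $a$. If $S$ is also doubling, then $r_m(k)\asymp m\,\eps_S(\phi_m(k))$, with constants depending in addition on the doubling constant.
\end{theorem}

\begin{proof}
First let $k=e^{mL}$ with $L\ge7$. By \eqref{eq:ball} and Lemma~\ref{lm:high}(b),
\[
m\Delta(m,L)\le\eps_m(k)\le Cm\Delta(m,L+1)\le Cm\Delta(m,L).
\]
This gives both $\eps_m(k)\asymp r_m(k)$ and $\Delta(m,L)\le C\Delta(m,L+1)$. Since $\phi_m(k)\asymp me^L$, it also proves \eqref{eq:reg} for $k,k'\ge e^{7m}$.

Now let $1\le k\le e^{7m}$, and put $\ell=1\vee\lceil\frac17\log k\rceil$, so that $\ell\le m\wedge(1+\log k)$. By \eqref{eq:mono}, \eqref{eq:ball}, \eqref{eq:compare} and \eqref{eq:rev},
\[
\eps_m(k)\ge\lfloor m/\ell\rfloor\,\ell\,\Delta(\ell,7)\ge cm\,\eps_S(\ell)\ge cm\,\eps_S(1+\log k).
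\]
Lemma~\ref{lm:low} is the reverse inequality. For $e^m<k\le e^{7m}$, both expressions in \eqref{eq:r} are of the order $m\eps_S(m)$, so $\eps_m(k)\asymp r_m(k)$ throughout. In the present range $\phi_m(k)\asymp1+\log k$, and \eqref{eq:rev} gives \eqref{eq:reg} for $k,k'\le e^{7m}$. The general case of \eqref{eq:reg} follows by passing through $e^{7m}$.

The last assertion follows from Lemma~\ref{lm:compare} and \eqref{eq:rev}.
\end{proof}

Fix $p\in[1,\infty)$ and put $m_0=\lceil4p\beta\rceil$.

\begin{corollary}\label{cor:reg}
Suppose that (P) holds. Then
\begin{align}
\eps_m(k)&\le Cs^{1/(4p)}\eps_m(sk)&&\text{if }m\ge m_0,\ s\ge1,\ k>0,\label{eq:slow}\\
\eps_m(k)&\le C_K\,\eps_m(sk)&&\text{if }m\ge1,\ 1\le s\le k\wedge e^{Km},\label{eq:flat}\\
\eps_{\fN_{\le m}}(k)&\le C\eps_m(k)&&\text{if }m,k\ge1.\label{eq:union}
\end{align}
The constants depend only on $a$, $p$, $C_D$ and, in \eqref{eq:flat}, on $K$.
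\end{corollary}

\begin{proof}
Expanding the product shows that $\phi_m(sk)\le\phi_m(s)\phi_m(k)$. Also $\phi_m(s)\le\phi_{m_0}(s)\le m_0s^{1/m_0}$ for $m\ge m_0$. Thus \eqref{eq:reg} gives \eqref{eq:slow} for $k\ge1$, and the case $k<1$ follows from the case $k=1$. Under the conditions of \eqref{eq:flat},
\[
\phi_m(sk)-1=m(k^{1/m}-1)s^{1/m}+m(s^{1/m}-1)\le(e^K+1)(\phi_m(k)-1),
\]
so \eqref{eq:reg} gives \eqref{eq:flat} as well.

For \eqref{eq:union}, let $J=(m+1)\wedge\lfloor\sqrt k\rfloor$ and $g=\lfloor m/J\rfloor$. At most $J$ multiples of $g+1$ lie in $[0,m]$. By Condition~\ref{cond}(iv), every element of $\fN_{\le m}$ is within $C_Dg$ of one of the corresponding layers. Each of these layers is covered by at most $k/J$ balls of radius $\eps_m(k/J)$. Hence
\[
\eps_{\fN_{\le m}}(k)\le2\eps_m(k/J)+2C_Dg.
\]
By \eqref{eq:flat}, $\eps_m(k/J)\le C\eps_m(k)$. If $g\ne0$, then $J=\lfloor\sqrt k\rfloor\le m$, so $k\le e^{2m}$ and $\phi_m(k)\le C(1+\log k)$. In that case \eqref{eq:reg} gives $g\le2m/\sqrt k\le Cm\phi_m(k)^{-\beta}\le C\eps_m(k)$.
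\end{proof}

\section{Wasserstein risks for point processes}\label{sec:risk}

For probability measures $\cL,\cL'$ on $\fN$, let $W_p^p(\cL,\cL')$ be the infimum of $\int D^p\,d\gamma$ over their couplings $\gamma$. Given independent copies $\eta_1,\eta_2,\dots$ of a point process $\eta$, write
\[
\hL_n(\eta)=\frac1n\sum_{i=1}^n\delta_{\eta_i},\qquad \cW_n(\eta)=W_p\big(\hL_n(\eta),\cL(\eta)\big).
\]
Let $N$ be a nonnegative integer-valued random variable with law $\pi=(\pi_m)$. We compare
\[
\cU_n=\sup_{|\eta|\sim\pi}\big(E\,\cW_n(\eta)^p\big)^{1/p},\qquad
\cR_n=\inf_{\hL}\ \sup_{|\eta|\sim\pi}E\,W_p\big(\hL,\cL(\eta)\big).
\]
The suprema are over all point processes with count distribution $\pi$. The infimum is over all estimators based on $\eta_1,\dots,\eta_n$, which may use the knowledge of $\pi$. Clearly $\cR_n\le\cU_n$.

Under (P) we use the following assumption on $\pi$.
\begin{enumerate}[label=(N)]
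\item $EN^p<\infty$, and $P(N\ge m_0)\ge\tau$ for some $\tau>0$.
\end{enumerate}
The second requirement is automatic if $N$ is unbounded.

Let $Q(u)=\min\{m\ge0:P(N>m)\le u\}$. This function is nonincreasing, and $Q(U)$ has law $\pi$ when $U$ is uniform on $(0,1)$. Define
\[
\Phi_n=\int_0^1r_{Q(u)}(nu)^p\,du.
\]
The proofs use a dyadic version of this integral. For $j\ge1$ put
\[
I_j=[2^{-j},2^{1-j}),\qquad m_j=Q(2^{-j}),\qquad t_j=\eps_{m_j}(n2^{-j}),\qquad g_j=2^{-j}t_j^p.
\]
Let $j_0$ be the least integer with $2^{-j_0}<\tau$. Then $m_j\ge m_0$ for $j\ge j_0$. Since $\eps_m(k)$ is nondecreasing in $m$ and nonincreasing in $k$,
\begin{equation}\label{eq:dyadic}
\frac12\sum_{j\ge j_0}g_j\le\int_0^1\eps_{Q(u)}(nu)^p\,du\le\sum_{j\ge1}2^{-j}\eps_{m_j\vee m_0}(n2^{-j})^p\le(1+2^{j_0})\sum_{j\ge j_0}g_j.
\end{equation}
The integral is at most $EN^p$. By Theorem~\ref{thm:entropy}, all four quantities are of the order $\Phi_n$.

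\section{Upper bounds for the Wasserstein distance}\label{sec:upper}

\subsection{Arbitrary count distributions}

We decompose the law according to the quantiles of the count. This keeps the mass of each piece under control, however thinly $\pi$ is spread.

\begin{theorem}\label{thm:upper}
Suppose that (P) and (N) hold. There is a constant $C$, depending only on $a,p,C_D$ and $\tau$, such that
\[
\cU_n\le C\,\Phi_n^{1/p}\qquad\text{for all }n\ge1.
\]
\end{theorem}

\begin{proof}
We may construct independent pairs $(\eta_i,U_i)$ with $U_i$ uniform on $(0,1)$ and $|\eta_i|=Q(U_i)$. Let
\[
\cL_j=P(\eta_1\in\cdot\,,\ U_1\in I_j),\qquad \hL_{n,j}=\frac1n\sum_{i=1}^n\one_{\{U_i\in I_j\}}\delta_{\eta_i}.
\]
These measures sum to $\cL(\eta)$ and $\hL_n(\eta)$. Fix $j$, and put $M=m_j\vee m_0$, $k=n2^{-j}$ and $X=\fN_{\le M}$. Both $\cL_j$ and $\hL_{n,j}$ are carried by $X$. For every partition $\mathcal A$ of $X$ into at most $2^i$ Borel sets, the binomial variance bound and the Cauchy--Schwarz inequality give
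\begin{equation}\label{eq:cells}
E\sum_{F\in\mathcal A}|\hL_{n,j}(F)-\cL_j(F)|\le\sqrt{2^{i-j}/n}=2^{-j}\sqrt{2^i/k}.
\end{equation}

Suppose first that $k\ge1$, and let $h=\lfloor\log_2k\rfloor$. For $0\le i\le h$, choose a set $X_i\subseteq X$ of at most $2^i$ points with covering radius at most $\eps_X(2^i)$. Compose nearest-point maps $X\to X_h\to\dots\to X_i$, breaking ties in a fixed order. Their fibres form nested Borel partitions $\mathcal A_i$ with at most $2^i$ cells, and $\mathcal A_0=\{X\}$. By \eqref{eq:union} and \eqref{eq:slow}, the cells of $\mathcal A_i$ have diameter at most
\[
2\sum_{l=i}^h\eps_X(2^l)\le d_i:=C\eps_M(k)(k/2^i)^{1/(4p)}.
\]

Match as much mass of $\cL_j$ and $\hL_{n,j}$ as possible inside the cells of $\mathcal A_h$, then inside those of $\mathcal A_{h-1}$, and so on. After stage $i$, the unmatched mass in $F\in\mathcal A_i$ is $|\hL_{n,j}(F)-\cL_j(F)|$. By \eqref{eq:cells}, the expected cost is at most
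\[
2^{-j}d_h^p+\sum_{i=1}^hd_{i-1}^p\,2^{-j}\sqrt{2^i/k}
\le C2^{-j}\eps_M(k)^p\Big(1+\sum_{i=1}^h(2^i/k)^{1/4}\Big)\le C2^{-j}\eps_M(k)^p.
\]
The expected mass left over is at most $2^{-j}k^{-1/2}$. If $k<1$, we match nothing, and the expected mass left over is $2^{1-j}$.

The remainders from all the pieces have the same total mass on the two sides, and we couple them arbitrarily. Since $D(\mu,\nu)^p\le C_D^p(|\mu|^p+|\nu|^p)$, piece $j$ contributes to the expected cost at most
\[
C2^{-j}M^p(k\vee1)^{-1/2}\le C2^{-j}\eps_M(k)^p.
\]
Here we used $M=\eps_M(1)$ and \eqref{eq:slow}. Summing over $j$ and applying \eqref{eq:dyadic} completes the proof.
\end{proof}

\subsection{Exponential tails on an arbitrary compact space}

Assumption (P) served to absorb small changes in the number of cells. For exponential tails, one can instead add a bounded number of points to a configuration, which changes its probability by a bounded factor. In this subsection $S$ is any compact metric space. Fix $\lambda>0$, write $T=\log n$, and define
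\[
F_n=\sum_{m\ge1}e^{-\lambda m}m^p\,\Delta(m,T/m)^p,\qquad G(k)=\sum_{m\ge1}e^{-\lambda m}\eps_m(k)^p.
\]

\begin{lemma}\label{lm:shift}
For every $R>0$ there is $C$ such that, for all large $n$,
\[
F_n\le G\big(ne^{-2R\sqrt T}\big)\le C\min\{F_n,G(16n)\}+e^{-R\sqrt T}.
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:ball}. Put $k=ne^{-2R\sqrt T}$. Choose $K\ge2R$ with $\lambda K>R$, and let $b=\lceil20K^2\rceil$. For large $n$, the terms of $G(k)$ with $m>K\sqrt T$ sum to at most $e^{-R\sqrt T}$. The terms with $m<b$ sum to at most a constant times the term with $m=b$.

Let $b\le m\le K\sqrt T$ and $L=\log(16n)/(m+b)$. For large $n$,
\[
m(L+8)\le T+\log16-\frac{b\sqrt T}{2K}+8K\sqrt T\le\log k.
\]
Lemma~\ref{lm:high}(a) with $m'=m+b$ gives $\eps_m(k)\le28m\Delta(m+b,L)$. Therefore
\[
G(k)\le C\sum_{m\ge1}e^{-\lambda m}m^p\Delta\big(m,\log(16n)/m\big)^p+e^{-R\sqrt T}.
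\]
The last sum is at most $F_n$ by monotonicity, and at most $G(16n)$ by \eqref{eq:ball}.
\end{proof}

\begin{theorem}\label{thm:expupper}
Let $S$ be any compact metric space, and suppose that $\pi_m\le K_1e^{-\lambda m}$ for all $m$. For every $R>0$ there is $C$ such that, for all large $n$,
\[
\cU_n^p\le C\big(F_n+e^{-R\sqrt{\log n}}\big).
\]
Condition~\ref{cond}(iv) is not needed here.
\end{theorem}

\begin{proof}
Let $k=ne^{-2R\sqrt T}$. Partition each layer $\fN_m$ into at most $k$ Borel cells of diameter at most $2\eps_m(k)$. Match as much mass as possible within cells, and couple the remainders arbitrarily. As in the preceding proof,
\[
E\,\cW_n(\eta)^p\le2^p\sum_m\pi_m\eps_m(k)^p+C_D^p\sum_mm^p\sqrt{k\pi_m/n}\le CG(k)+Ce^{-R\sqrt T}.
\]
Now apply Lemma~\ref{lm:shift}.
\end{proof}

\begin{remark}
If $d>\dim_M(S)$, then \eqref{eq:compare} gives $\Delta(m,L)\le C(me^L)^{-1/d}$. The computation in Section~\ref{sec:regular} then yields
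\[
\cU_n\le C(\log n)^{\frac12-\frac1{2d}+\frac1{4p}}\exp\Big(-2\sqrt{\lambda\log n/(pd)}\Big).
\]
Thus Theorem~\ref{thm:expupper} implies \cite[Theorem 2]{HJW} under the original hypotheses.
\end{remark}

\section{Lower bounds for the Wasserstein distance}\label{sec:lower}

\subsection{A minimax lower bound}

Two issues arise in matching Theorem~\ref{thm:upper}. We need the sum of the contributions $g_j$, and not only the largest one. Moreover, mass placed in one layer may help to approximate nearby layers. We deal with both by selecting scales at which the counts are well separated, and by randomizing the law at all these scales at once.

\begin{theorem}\label{thm:lower}
Suppose that (P) and (N) hold. There is $c>0$, depending only on $a,p,c_D,C_D$ and $\tau$, such that $\cR_n\ge c\,\Phi_n^{1/p}$ for all $n\ge1$. Consequently,
\[
\cR_n\asymp\cU_n\asymp\Big(\int_0^1r_{Q(u)}(nu)^p\,du\Big)^{1/p}.
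\]
\end{theorem}

\begin{proof}
\emph{Step 1: selection of scales.} Let $b$ be a positive integer, to be fixed shortly. Let $\cG$ consist of those $j\ge j_0$ for which
\[
j<j_0+b\qquad\text{or}\qquad m_{j-b}\le m_j-t_j/2.
\]
If $j\ge j_0$ is not in $\cG$, then $m_{j-b}\ge m_0$, and \eqref{eq:mono} gives $\eps_{m_{j-b}}(n2^{-j})\ge t_j/2$. By \eqref{eq:slow}, $g_{j-b}\ge c2^{3b/4}g_j$, with $c$ independent of $b$. Fix $b$ so that this factor is at least $2$. The indices outside $\cG$ then carry at most half of the finite sum $\sum_{j\ge j_0}g_j$. By \eqref{eq:dyadic},
\begin{equation}\label{eq:good}
\sum_{j\in\cG}g_j\ge c\,\Phi_n.
\end{equation}

Let $\Theta=2^{j_0+b+1}$. For an estimator $\hL$ and $j\in\cG$, consider the event
\[
E_j=\Big\{\hL\big(\{\mu:|\mu|\ge m_j-t_j/4\}\big)\le\Theta2^{-j}\Big\}.
\]
It is certain when $j<j_0+b$. Let $\widehat Q$ be the upper quantile function of the count under $\hL$. If $E_j$ fails, then on $I_{j-b}$ we have $\widehat Q\ge m_j-t_j/4$ and $Q\le m_{j-b}\le m_j-t_j/2$. We use Condition~\ref{cond}(iii) and the optimality of the monotone coupling on the line. For every law $\cL$ with count distribution $\pi$, they give
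\begin{equation}\label{eq:counts}
W_p^p(\hL,\cL)\ge c_D^p\int_0^1|\widehat Q-Q|^p\,du\ge c\sum_{j\in\cG}g_j\one_{E_j^c}.
\end{equation}

\emph{Step 2: a random law.} For $j\in\cG$, put
\[
l_j=\lceil n2^{-j}\rceil,\qquad w_j=2^{-j-1}/l_j\le\frac1{2n},\qquad K_j=8\Theta l_j.
\]
Since $K_j\le16\Theta(n2^{-j}\vee1)$, \eqref{eq:slow} provides configurations $z_{j,1},\dots,z_{j,K_j}\in\fN_{m_j}$ with mutual distances at least $c_1t_j$. Fix $o\in S$. For $i\ne i'$ and integers $s,s'\ge0$, Condition~\ref{cond} and the duality formula give
\[
D(z_{j,i}+s\delta_o,\,z_{j,i'}+s'\delta_o)\ge\max\{c_D|s-s'|,\ c_1t_j-C_D|s-s'|\}\ge\frac{c_1c_D}{c_D+C_D}\,t_j.
\]
Let $V_{j,i}$ be the open $c_2t_j$-neighbourhood of $\{z_{j,i}+s\delta_o:s\ge0\}$. Choose $c_2\le c_D/4$ so small that, for each $j$, these sets are disjoint. They are contained in $\{|\mu|\ge m_j-t_j/4\}$.

For each $j\in\cG$, divide $I_{j+1}$ into $l_j$ intervals of length $w_j$, which we call blocks. To each block $J\subseteq I_{j+1}$ attach an independent index $\sigma_J$, uniform on $\{1,\dots,K_j\}$. Since $Q\ge m_j$ on $I_{j+1}$, we can define
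\[
\eta^\sigma(u)=z_{j,\sigma_J}+(Q(u)-m_j)\delta_o,\qquad u\in J\subseteq I_{j+1}.
\]
Outside the blocks put $\eta^\sigma(u)=Q(u)\delta_o$. For every $\sigma$, the law $\cL^\sigma$ of $\eta^\sigma(U)$ has count distribution $\pi$. The observations are $\eta^\sigma(U_1),\dots,\eta^\sigma(U_n)$, where the $U_i$ are independent, uniform, and independent of $\sigma$.

\emph{Step 3: unobserved blocks.} Call an index $i$ light at scale $j$ if $\hL(V_{j,i})<w_j/2$. On $E_j$, at most $2\Theta2^{-j}/w_j=K_j/2$ indices are not light.

Fix a block $J\subseteq I_{j+1}$. With probability at least $1-nw_j\ge1/2$, it contains none of the $U_i$. On this event the observations do not involve $\sigma_J$. Conditioning on the $U_i$ and on the other indices, we obtain
\begin{equation}\label{eq:quarter}
P(\sigma_J\text{ is light, or }E_j\text{ fails})\ge1/4.
\end{equation}

Any coupling of $\cL^\sigma$ and $\hL$ splits into parts coming from the individual blocks, and a remainder. If $\sigma_J$ is light, the part coming from $J$ sends mass at least $w_j/2$ outside $V_{j,\sigma_J}$. Hence
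\[
W_p^p(\hL,\cL^\sigma)\ge\frac{c_2^p}2\sum_{j\in\cG}\ \sum_{J\subseteq I_{j+1}}w_jt_j^p\,\one_{\{\sigma_J\text{ is light}\}}.
\]
Average this inequality with \eqref{eq:counts}, and note that $l_jw_jt_j^p=g_j/2$. We get
\[
W_p^p(\hL,\cL^\sigma)\ge cY\sum_{j\in\cG}g_j,
\]
where $Y$ is a weighted average of the indicators of the events in \eqref{eq:quarter}. Since $0\le Y\le1$, we have $EY^{1/p}\ge EY\ge1/4$. The risk of $\hL$, averaged over $\sigma$, is therefore at least $c(\sum_{j\in\cG}g_j)^{1/p}$. The theorem follows from \eqref{eq:good}.
\end{proof}

\begin{remark}
Neither (P) nor the threshold in (N) can simply be omitted. Let $p=1$. If $S=[0,1]$ and $N=1$, then $\Phi_n\asymp n^{-1}\log n$ for $n\ge2$. If $S$ has two points and $N$ is Poisson, then $r_m(k)=0$ for $k\ge e$, so $\Phi_n=O(n^{-1}\log n)$. In both cases the problem contains the estimation of a Bernoulli parameter, and $\cR_n\ge cn^{-1/2}$.
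\end{remark}

\subsection{A lower bound for exponential tails}

\begin{theorem}\label{thm:explower}
Let $S$ be any compact metric space, and suppose that $\pi_m\asymp e^{-\lambda m}$ for $m\ge1$. For every $R>0$ there are $c,C>0$ such that, for all large $n$,
\[
\cR_n^p\ge cF_n-Ce^{-R\sqrt{\log n}}.
\]
If $S$ has positive lower Minkowski dimension, possibly infinite, then $\cR_n\asymp\cU_n\asymp F_n^{1/p}$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Repeat Steps 2 and 3 above with the following changes. Take $t_j=\eps_{m_j}(16n)$ and $\cG=\{j\ge1:2^j\le n,\ t_j>0\}$, and replace $\Theta$ by $2^j$ at scale $j$. Every $E_j$ is now certain. Also $K_j\le16n$, so the $z_{j,i}$ exist with $c_1=1$, without any use of (P). We obtain
\[
\cR_n^p\ge c\sum_{j\ge1:\,2^j\le n}2^{-j}\eps_{m_j}(16n)^p\ge c\int_{2/n}^1\eps_{Q(u)}(16n)^p\,du\ge cG(16n)-C\frac{(\log n)^p}n.
\]
Lemma~\ref{lm:shift} gives the first assertion.

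Positive lower Minkowski dimension means that $\eps_S(k)\ge ck^{-\alpha}$ for some $\alpha<\infty$ and all $k\ge1$. By \eqref{eq:compare}, the term with $m=\lceil\sqrt{\log n}\rceil$ then shows that $F_n\ge e^{-C\sqrt{\log n}}$. For large $R$, the additive terms here and in Theorem~\ref{thm:expupper} are negligible.
\end{proof}

\subsection{A lower bound for a fixed process}

The unfavourable laws constructed above depend on $n$. We now give a bound for a single process, valid for every sample. For $\pi_m>0$, let $\widetilde J_m$ be the normalized Janossy measure of $\eta$. It is the conditional law, given $|\eta|=m$, of the points of $\eta$ listed in uniformly random order.
\begin{enumerate}[label=(H)]
\item There are a probability measure $\theta$ on $S$ and $K\ge0$ such that $H(\widetilde J_m|\theta^{\otimes m})\le Km$ whenever $m\ge1$ and $\pi_m>0$.
\end{enumerate}
The domination in (A3) of \cite{HJW} implies (H), after normalizing $\theta$. Every mixed Poisson process satisfies (H) with $K=0$.

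\begin{theorem}\label{thm:fixed}
Under (H), every probability measure $\cL'$ on $\fN$ supported on at most $n$ configurations satisfies
\[
W_p^p(\cL',\cL(\eta))\ge2^{-p-2}\sum_{m\ge1}\pi_m\,m^p\,\Delta_\theta\Big(m,\frac{\log n}m+2K+4\Big)^p.
\]
\end{theorem}

\begin{proof}
Fix $m$, and let $f$ be the density of $\widetilde J_m$ with respect to $\theta^{\otimes m}$. Since $f\log f\ge-1$, we have $\int\log_+f\,d\widetilde J_m\le Km+1$. The set $\{f\le e^{2Km+2}\}$ therefore has $\widetilde J_m$-mass at least $1/2$.

Let $L=m^{-1}\log n+2K+4$ and $0<t<m\Delta_\theta(m,L)$. The intersection of $\fN_m$ with a ball of radius $t/2$ is contained in a ball of radius $t$ centred in $\fN_m$. By Lemma~\ref{lm:ball}, the part of $\{f\le e^{2Km+2}\}$ that falls in such a ball has $\widetilde J_m$-mass at most $e^{2Km+2-mL}\le1/(4n)$. Hence $\cL(\eta)$ gives mass at least $\pi_m/4$ to the elements of $\fN_m$ at distance more than $t/2$ from the support of $\cL'$. Let $t$ increase to $m\Delta_\theta(m,L)$ and sum over $m$.
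\end{proof}

\section{Concentration for the Wasserstein distance}\label{sec:conc}

The concentration inequality of \cite{HJW} requires (A2) and is effective for $p<2$. Working with the $p$th power of the distance gives an estimate for all $p$, which suffices to make our rates almost sure.

\begin{proposition}\label{prop:conc}
If $E|\eta|^q<\infty$ for some $q>p$, then almost surely
\[
\cW_n(\eta)=\big(E\,\cW_n(\eta)^p\big)^{1/p}+O\Big((n^{-1}\log n)^{(q-p)/(2pq)}\Big).
\]
\end{proposition}

\begin{proof}
Let $M=(n/\log n)^{1/(2q)}$, $\xi=\eta\one_{\{|\eta|\le M\}}$ and $Z_n=\cW_n(\xi)^p$. Changing one observation changes $Z_n$ by at most $h=(C_DM)^p/n$, because its mass can be sent to the same destinations as before. McDiarmid's inequality \cite{McD} gives $P(|Z_n-EZ_n|>t)\le2\exp(-2t^2/(nh^2))$. For $t=C_D^pM^{p-q}$ the right side equals $2n^{-2}$. By the Borel--Cantelli lemma, almost surely for large $n$,
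\[
|Z_n^{1/p}-(EZ_n)^{1/p}|\le|Z_n-EZ_n|^{1/p}\le C_DM^{1-q/p}.
\]
By the triangle inequality and Condition~\ref{cond}(ii),
\[
|\cW_n(\eta)-Z_n^{1/p}|\le C_DM^{1-q/p}\Big[\Big(\frac1n\sum_{i=1}^n|\eta_i|^q\Big)^{1/p}+(E|\eta|^q)^{1/p}\Big].
\]
The bracket is bounded in $n$, both almost surely and in $L^p$. The assertion follows.
\end{proof}

\section{Further implications}\label{sec:examples}

In this section $n\to\infty$, $T=\log n$, and constants may depend on $S$ and $\pi$. The formula simplifies when the tail is no lighter than exponential.

\begin{corollary}\label{cor:simple}
Suppose that (P) holds, that $N$ has a finite moment of some order greater than $p$, and that $P(N>m)\ge e^{-Km}$ for some $K$ and all $m\ge1$. Then
\[
\cR_n^p\asymp\cU_n^p\asymp E\,r_N(n)^p=n^{-o(1)}.
\]
This order is unchanged if the tail probabilities of $N$ are changed by bounded factors.
\end{corollary}

\begin{proof}
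By Theorem~\ref{thm:entropy}, we may replace $r$ by $\eps$. For each $m$, \eqref{eq:reg} gives $\eps_m(n)\ge c_mn^{-\beta/m}$. Since $N$ is unbounded, $E\eps_N(n)^p=n^{-o(1)}$.

Monotonicity gives $\int_0^1\eps_{Q(u)}(nu)^p\,du\ge E\eps_N(n)^p$. Conversely, by H\"older's inequality, the range $u<n^{-1/2}$ contributes $O(n^{-c})$ to the integral. If $u\ge n^{-1/2}$ and $Q(u)=m\ge1$, then $1/u\le(nu)\wedge e^{Km}$, and \eqref{eq:flat} gives $\eps_m(nu)\le C\eps_m(n)$.

The last assertion follows by summation by parts, since $\eps_m(n)$ is nondecreasing in $m$.
\end{proof}

\subsection{Heavy tails in finite dimension}\label{sec:regular}

Suppose that $S$ carries a probability measure $\theta$ with $\theta(B(x,t))\asymp t^d$ for $x\in S$ and $0<t\le1$, where $d>0$ need not be an integer. Then (P) holds and $\eps_S(k)\asymp k^{-1/d}$. By Lemma~\ref{lm:compare}, both $\Delta(m,L)$ and $\Delta_\theta(m,L)$ are of the order $(me^L)^{-1/d}$. Hence
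\[
r_m(n)\asymp m^{1-1/d}e^{-T/(dm)}\quad(m\le T),\qquad r_m(n)\asymp mT^{-1/d}\quad(m\ge T).
\]

\begin{corollary}\label{cor:regular}
Let $S$ and $\theta$ be as above.
\begin{enumerate}[(a)]
\item If $P(N\ge m)\asymp m^{-q}$ with $q>p$, then $\cR_n\asymp\cU_n\asymp(\log n)^{1-1/d-q/p}$.
\item If $P(N\ge m)\asymp e^{-\lambda m^\gamma}$ with $0<\gamma\le1$, then
\[
\cR_n\asymp\cU_n\asymp x_n^{1-\frac1d+\frac\gamma{2p}}\exp\Big(-\frac{\lambda(1+\gamma)}p\,x_n^\gamma\Big),\qquad x_n=\Big(\frac{p\log n}{\lambda\gamma d}\Big)^{1/(1+\gamma)}.
\]
\end{enumerate}
In both cases, $\cW_n(\eta)$ has the same order almost surely for every process with count distribution $\pi$ that satisfies (H) with this $\theta$.
\end{corollary}

\begin{proof}
We apply Corollary~\ref{cor:simple}. In (a) we may compute with $\pi_m\asymp m^{-1-q}$. The ranges $m\le T$ and $m>T$ each contribute an amount of the order $T^{p(1-1/d)-q}$.

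In (b) we may compute with $\pi_m\asymp m^{\gamma-1}e^{-\lambda m^\gamma}$. The range $m>T$ is negligible. The remaining sum is comparable to
\[
\sum_{m\le T}m^{\gamma-1+p(1-1/d)}\exp\big(-\lambda x_n^\gamma\,\psi(m/x_n)\big),\qquad\psi(y)=y^\gamma+\gamma/y.
\]
The function $\psi$ has its unique minimum at $y=1$, with $\psi(1)=1+\gamma$ and $\psi''(1)>0$. By Laplace's method, the sum has the order of $x_n^{1-\gamma/2}$ times the summand at $x_n$. This proves (b).

The almost sure upper bounds follow from Proposition~\ref{prop:conc}. For the lower bounds, Theorem~\ref{thm:fixed} gives
\[
\cW_n(\eta)^p\ge c\sum_{m\ge1}\pi_m\,m^{p(1-1/d)}e^{-pT/(dm)}.
\]
In (a), keep the range $T\le m\le CT$, which has probability at least $cT^{-q}$ when $C$ is large. In (b), keep the range $m\le T$, where the summands are comparable to $\pi_mr_m(n)^p$.
\end{proof}

\subsection{Function-valued points}

Suppose that (P) holds and $\eps_S(k)\asymp(1+\log k)^{-s}$. For $0<s\le1$, an example is the set of functions $f:[0,1]\to[0,1]$ with $|f(x)-f(y)|\le|x-y|^s$, under the uniform metric \cite{KT}. By \eqref{eq:compare}, $\Delta(m,L)\asymp(1+L+\log m)^{-s}$, and so
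\[
r_m(n)\asymp m\,\max\{T/m,\ \log T\}^{-s}.
\]
Let $P(N\ge m)\asymp m^{-q}$. Splitting $\sum_mm^{-1-q}r_m(n)^p$ at $m=T/\log T$, we obtain from Corollary~\ref{cor:simple}
\[
\cR_n\asymp\cU_n\asymp\begin{cases}
(\log n)^{-s},&q>p(1+s),\\
(\log n)^{-s}(\log\log n)^{1/p},&q=p(1+s),\\
(\log n)^{1-q/p}(\log\log n)^{q/p-1-s},&p<q<p(1+s).
\end{cases}
\]
Above the critical exponent $p(1+s)$, the rate is of the order $\eps_S(n)$ and no longer depends on the tail.

\subsection{Covering numbers do not determine the rate}

Outside the doubling case, $\Delta$ cannot be replaced by the entropy numbers of $S$. Let $d\ge2$ be an integer. Let $S$ be the star obtained by gluing segments of lengths $i^{-1/d}$, $i\ge1$, at a common endpoint $o$, with the path metric. We ignore the harmless normalization of the diameter. The star is compact and connected, and its covering numbers at radius $t$ are of the order $t^{-d}$, like those of $[0,1]^d$.

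\begin{proposition}
If $\pi_m\asymp e^{-\lambda m}$, then the ratio of $\cU_n$ on the star to $\cR_n$ on $[0,1]^d$ tends to zero.
\end{proposition}

\begin{proof}
Put $M=me^L$ and $s=M^{-1/d}$, and fix $\zeta\in(0,1)$. We claim that $\Delta(m,L)\le2\zeta s$ on the star once $m$ and $L$ are large enough.

For $K\ge1$, the complement of $B_0=B(o,Ks)$ is covered by at most
\[
\sum_{i<(Ks)^{-d}}\frac{i^{-1/d}}{\zeta s}\le CK^{1-d}M/\zeta
\]
balls of radius $\zeta s$. Fix $K$ so that this number is at most $M/2$. If $\theta(B_0)\le1/2$ and $L\ge\log2$, then at most $m$ of these balls carry mass at least $e^{-L}$. In that case $\Delta_\theta(m,L)\le\zeta s$.

Otherwise let $\vartheta_0=\theta(\cdot\,|B_0)$, so that $H(\vartheta_0|\theta)\le\log2$. Partition $S$ into at most $C\zeta^{-d}M$ cells of radius $\zeta s$, and let $\vartheta_1$ be $\theta$ conditioned on the $m-1$ heaviest cells. Then $H(\vartheta_1|\theta)\le L+C_\zeta$. Put $w=\zeta/K$ and $\vartheta=w\vartheta_0+(1-w)\vartheta_1$. By convexity, for large $L$,
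\[
H(\vartheta|\theta)\le\log2+(1-w)(L+C_\zeta)\le L.
\]
Let $A$ consist of $o$ and the centres of the chosen cells. Then $\int\rho(\cdot,A)\,d\vartheta\le2\zeta s$, and $\rho(\cdot,A)\le Ks\le2m\zeta s$ holds $\vartheta$-a.e.\ for large $m$. This proves the claim.

Now compare the sums $F_n$ for the two spaces. The terms in which $m$ or $T/m$ is bounded contribute $O(n^{-c})$. This is negligible compared with the sum for the cube, which is $n^{-o(1)}$. Every other term for the star is at most $C\zeta^p$ times the corresponding term for the cube. Since $\zeta$ is arbitrary, Theorem~\ref{thm:explower} completes the proof.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}

\subsection{Proof of Lemma~\ref{lm:high}}

We prove the two parts together. In (a), put $b=0$ and $L'=L+1$. In (b), put
\[
m'=m,\qquad L'=L-8,\qquad K=\lceil e^9\rceil,\qquad b=108(2/a)^K.
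\]
In both cases $L'\ge0$. Fix $t>\Delta(m',L)$. It suffices to prove that every nonempty finite set $\cZ\subseteq\fN_m$ with mutual distances greater than $2(b+14)mt$ satisfies
\begin{equation}\label{eq:target}
\#\cZ\le e^{m(L'+7)}.
\end{equation}
We may assume that $bt\le1$, since otherwise $\#\cZ=1$.

In (a), let $S_0$ be the finite set of all atoms of members of $\cZ$. In (b), we attach $K$ companions $y_1,\dots,y_K$ to each such atom $x$. By (P), we can choose them with
\[
as_l\le\rho(x,y_l)\le s_l,\qquad s_l=(a/2)^lbt.
\]
For $l<l'$ we have $\rho(y_l,y_{l'})\ge as_l-s_{l+1}=s_{l+1}\ge108t$. The balls $B(y_l,36t)$ are therefore disjoint, and they lie in $B(x,bt)$. In this case let $S_0$ be the finite set of all companions.

\medskip
\emph{Step 1: a measure that charges neighbourhoods of all points of $S_0$.} For $y\in S_0$, a nonempty set $A\subseteq S$ of at most $m'$ points, and an integer $j\ge1$, define
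\[
v(y,A)=\lceil\rho(y,A)/t\rceil,\qquad f_j(y,A)=e^{-jv(y,A)}\one_{\{v(y,A)\le m'\}}.
\]
For every probability measure $\theta$ on $S_0$, Definition~\ref{def:Delta} provides $A$ and $\vartheta$ such that $H(\vartheta|\theta)\le L$, $\int v(\cdot,A)\,d\vartheta\le2$, and $v(\cdot,A)\le m'$ holds $\vartheta$-a.e. By \eqref{eq:DV} with $g=\log f_j(\cdot,A)$,
\[
\int f_j(y,A)\,\theta(dy)\ge e^{-L-2j}.
\]
For fixed $j$ there are only finitely many distinct functions $f_j(\cdot,A)$ on $S_0$. By von Neumann's minimax theorem, there is a random set $A_j$, with finitely many possible values and at most $m'$ points, such that $Ef_j(y,A_j)\ge e^{-L-2j}$ for every $y\in S_0$.

Define
\[
\Lambda=\sum_{j\ge1}2^{-j}E\sum_{z\in A_j}\delta_z.
\]
Then $\Lambda(S)\le2m$, and $1\wedge\Lambda(B(y,vt))\ge2^{-j}P(v(y,A_j)=v)$. Consequently,
\[
\sum_{v=0}^{m'}e^{-jv}\big(1\wedge\Lambda(B(y,vt))\big)\ge e^{-L-3j}.
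\]
Since $\sum_{v\ge0}e^{-jv/2}<e$, for every $y\in S_0$ and $j\ge1$ there is $v\in\{0,\dots,m'\}$ with
\begin{equation}\label{eq:step1}
1\wedge\Lambda(B(y,vt))\ge\exp(-L-1-3j+jv/2).
\end{equation}

\medskip
\emph{Step 2: passing to the atoms.} For an atom $x$ of a member of $\cZ$, put
\[
h_x(v)=-\log\big(1\wedge\Lambda(B(x,(b+v)t))\big)\ge0.
\]
We claim that for every $j\ge1$ there is $v=v_x(j)\in\{0,\dots,m'\}$ with
\begin{equation}\label{eq:step2}
h_x(v)\le L'+j(3-v/4).
\end{equation}
In (a), this follows directly from \eqref{eq:step1}.

In (b), apply \eqref{eq:step1} to each companion of $x$. Suppose that some companion $y$ yields $v\ge36$. Since $B(y,vt)\subseteq B(x,(b+v)t)$,
\[
h_x(v)\le L+1+3j-jv/2\le L-8+j(3-v/4).
\]
Otherwise the $K$ balls supplied by \eqref{eq:step1} are disjoint and lie in $B(x,bt)$. Then
\[
\Lambda(B(x,bt))\ge Ke^{-L-1-3j}\ge e^{-L'-3j},
\]
and \eqref{eq:step2} holds with $v=0$.

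\medskip
\emph{Step 3: choosing radii for a configuration.} Fix $\mu=\sum_{i=1}^m\delta_{x_i}\in\cZ$. We claim that there are integers $v_i\ge0$ with
\begin{equation}\label{eq:step3}
\sum_{i=1}^mv_i\le14m,\qquad\sum_{i=1}^mh_{x_i}(v_i)\le m(L'+3).
\end{equation}
Let $V(j)=\sum_iv_{x_i}(j)$. If $V(1)\le12m$, take $v_i=v_{x_i}(1)$.

Suppose that $V(1)>12m$. Since $h_x\ge0$, \eqref{eq:step2} forces $v_x(j)\le12$ for $j>4L'$. Hence $V(j)>12m\ge V(j+1)$ for some $j$. Replace the entries $v_{x_i}(j)$ by $v_{x_i}(j+1)$ one at a time, and stop just before the sum first falls to $12m$ or below. Each replacement changes the sum by at most $m'\le2m$. The resulting vector $(v_i)$ therefore has sum in $(12m,14m]$. By \eqref{eq:step2},
\[
\sum_ih_{x_i}(v_i)\le mL'+j\sum_i(3-v_i/4)+\sum_{i\text{ replaced}}(3-v_i/4)\le mL'+3m.
\]
This proves \eqref{eq:step3}.

\medskip
\emph{Step 4: counting.} Let $\Pi$ be a Poisson process on $S$ with intensity $\Lambda$. Say that $\mu\in\cZ$ is served if $\Pi$ has a point in each of the balls $B_i=B(x_i,(b+v_i)t)$. Increasing events of a Poisson process are positively correlated, by the Harris--FKG inequality \cite[Theorem 20.4]{LP}. Using $1-e^{-s}\ge(1\wedge s)/2$ and \eqref{eq:step3}, we get
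\[
P(\mu\text{ is served})\ge\prod_{i=1}^m\big(1-e^{-\Lambda(B_i)}\big)\ge2^{-m}e^{-m(L'+3)}.
\]
A served configuration is within $(b+14)mt$ of an element of $\fN_m$ carried by the support of $\Pi$, where repeated points are allowed. There are at most $\binom{|\Pi|+m-1}{m}\le2^{|\Pi|+m}$ such elements. Each is within that distance of at most one member of $\cZ$. Since $E2^{|\Pi|}=e^{\Lambda(S)}\le e^{2m}$, taking expectations gives
\[
\#\cZ\cdot2^{-m}e^{-m(L'+3)}\le2^me^{2m}.
\]
This implies \eqref{eq:target}. \qed

\subsection{Proof of Lemma~\ref{lm:low}}

We round the masses on a hierarchy of nets, with greater precision on the coarser nets. This allocation of precision is classical in entropy estimates for function classes \cite{BS}.

Fix an integer $h\ge0$. For $0\le i\le h$, choose $S_i\subseteq S$ with at most $2^i$ points and covering radius at most $\eps_S(2^i)$. For $\mu\in\fN_m$, let $\mu_i$ be its image under fixed nearest-point maps $S\to S_h\to\dots\to S_i$. The measure $\mu_0$ does not depend on $\mu$. Testing $\mu-\nu$ against a $1$-Lipschitz function and telescoping gives
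\begin{equation}\label{eq:tel}
D(\mu,\nu)\le2m\,\eps_S(2^h)+\sum_{i=1}^h\eps_S(2^{i-1})\sum_{y\in S_i}|\mu_i(\{y\})-\nu_i(\{y\})|.
\end{equation}

Let $\tau_i=(2\kappa)^{i-h}$, with $\kappa$ as in \eqref{eq:rev}. Classify the measures $\mu\in\fN_m$ according to the integers
\[
\Big\lfloor\frac{2^i\mu_i(\{y\})}{m\tau_i}\Big\rfloor,\qquad y\in S_i,\quad1\le i\le h.
\]
If $\mu$ and $\nu$ belong to the same class, the $i$th inner sum in \eqref{eq:tel} is at most $m\tau_i$. Since $\eps_S(2^{i-1})\le\kappa^{h-i+1}\eps_S(2^h)$, each class has diameter at most $(2+2\kappa)m\,\eps_S(2^h)$.

At level $i$ we record at most $2^i$ nonnegative integers with sum at most $2^i/\tau_i$. The number of possibilities is at most
\[
\binom{\lfloor2^i/\tau_i\rfloor+2^i}{2^i}\le(2e/\tau_i)^{2^i}.
\]
The logarithm of the number of classes is therefore at most
\[
\sum_{i=1}^h2^i\big(\log(2e)+(h-i)\log(2\kappa)\big)\le C_12^h.
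\]
It follows that $\eps_m(k)\le(2+2\kappa)m\,\eps_S(2^h)$ whenever $\log k\ge C_12^h$.

Choose the largest such $h$. If there is none, take $h=0$, for which the bound is trivial. In either case $1+\log k\le C2^h$, and \eqref{eq:rev} gives $\eps_S(2^h)\le C\eps_S(1+\log k)$. \qed

\end{document}
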